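# THE TOPOLOGICAL FIELDS OF COLLECTIVE FIELD THEORY: EXACT ALGEBRA AND ALL IRREDUCIBLE REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avan and Jevicki proposed that $W_{1+\infty}$ at $c=1$ splits into a collective boson and topological fields obeying a centerless $w_\infty$ algebra. We obtain the coupling and the brackets of these fields at all spins. The algebra is quadratic, no local redefinition makes it linear, and $w_\infty$ is only a contraction of it. Its consistent reductions form one sequence, realized by $k+1$ fermions and $k$ bosonic ghosts. Our main result is the complete list of irreducible positive-energy representations of every reduction, a family with $3k+1$ parameters. The classification holds for every proper quotient of the universal $W_{1+\infty}$ vertex algebra, at any central charge.

## 1. Introduction

Matrix quantum mechanics reduces to free fermions. For each chirality their bilinears generate $W_{1+\infty}$ with $c=1$, and the lowest bilinear is the collective field $\alpha$. Avan and Jevicki [1] asked for the most general representation of this algebra. They added fields $w_j$ of spin $j+1\ge2$, commuting with $\alpha$, and obtained a kinetic energy proportional to

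$$\oint dz\,\Big(\tfrac13\alpha^3+2\alpha w_1+w_2\Big).\tag{1.1}$$

Assuming that the fields can be added consistently one at a time, they concluded that

$$[w_i{}_\lambda w_j]=\big((i+j)\lambda+i\partial\big)\,w_{i+j-1},\tag{1.2}$$

and that the sequence can be cut off at any spin. Here $[a_\lambda b]=\mathrm{Res}_z\,e^{\lambda z}a(z)b(0)$ encodes the singular operator product. Classical versions of the $w_j$ were later used to describe folds of the Fermi surface [2,3].

Much more is now known about the algebra. Kac and Radul classified its quasifinite highest weight modules [4]. The commutant of the $U(1)$ current belongs to the nonlinear $W_\infty$ family [5,6], for which Procházka proposed closed operator products in a quadratic basis [7]. The modules of the *simple* $W_{1+\infty}$ vertex algebra were classified for positive integer $c$ in [8] and for $c=-1$ in [9]. Other negative integers were studied in [10–12].

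At $c=1$, however, the simple algebra is the boson alone. The topological fields exist only in non-simple quotients, which those classifications do not cover. The nearest work is that of Procházka and Rapčák [13]. They argued that generic modules of the truncations $Y_{N_1,N_2,N_3}$ depend on $N_1+N_2+N_3$ parameters, and constructed such modules from free fields.

Here we solve the classification problem for the linear algebra. Its proper nonzero quotients are algebras $V_{m|n}$ with $m-n=c$, realized by $m$ fermions and $n$ bosonic ghosts. A highest weight is encoded in a series $F(u)$, defined in Section 4. We prove that **the irreducible positive-energy modules of $V_{m|n}$ are exactly those with**

$$F(u)=\frac{P'(u)}{P(u)}-\frac{Q'(u)}{Q(u)}+\frac{R(u)}{Q(u)}-\frac{R(u-1)}{Q(u-1)},\tag{1.3}$$

**where $P,Q$ are monic polynomials of degrees $m,n$ and $\deg R<n$.** Finite dimensionality of the energy levels is proved, not assumed.

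The cases $mn=0$ are the simple algebras just mentioned. Our subject is $mn>0$, where we know of no earlier classification. The number of parameters, $m+2n$, agrees with the prediction of [13] for the labels $(n,n,m)$.

Section 2 derives the exact algebra, confirming (1.1) and disproving (1.2). Section 3 lists the reductions and realizes them with ghosts. Section 4 proves (1.3), and Section 5 returns to the collective theory. Three technical steps are given in appendices.

## 2. The Algebra of the Topological Fields

### 2.1 Fermion bilinears

We use bilocal fields, as in [14]. For $c$ flavors with $\psi^\dagger(z)\psi(z')\sim1/(z-z')$, write

$$B(z,z')=\sum_{\rm flavors}:\!\psi^\dagger(z)\psi(z')\!:\;=\sum_{i,j\in\mathbb Z}E_{ij}\,z^iz'^{-j-1},$$

$$[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}+c\,\delta_{il}\delta_{jk}(\theta_i-\theta_j).\tag{2.1}$$

Here $\theta_i=1$ for $i<0$ and $\theta_i=0$ otherwise. We take (2.1) as the definition for any $c\in\mathbb C$.

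The currents $B_j$, of spin $j+1$, are generated by

$$\mathcal B_y(z)=B(z+\tfrac y2,z-\tfrac y2)=\sum_{j\ge0}\frac{y^j}{j!}B_j(z).$$

Their modes span the operators $\sum_jh(j)E_{j-p,j}$ with $h$ a polynomial. Together with the center, these form $W_{1+\infty}$. Setting $\sigma=(y+y')/2$, the single and double contractions give

$$[\mathcal B_y{}_\lambda\mathcal B_{y'}]=2\sinh\!\big(\lambda\sigma+\tfrac y2\partial\big)\mathcal B_{y+y'}+c\,\frac{\sinh\lambda\sigma}{\sigma}.\tag{2.2}$$

Impose $E_{ij}|0\rangle=0$ unless $i\ge0>j$. The remaining generators $x_{ij}=E_{i,-j-1}$, with $i,j\geq0$, commute. The induced vacuum module is therefore

$$V_c=\mathbb C[x_{ij}],\qquad \text{spin of }x_{ij}=i+j+1 .$$

Only finitely many terms of $\sum_jh(j)E_{j-p,j}$ act on a given vector, and any one of them can be isolated by choosing $h$. Hence $W_{1+\infty}$ and the $E_{ij}$ have the same invariant subspaces in $V_c$ (compare [4]).

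In particular the currents generate $V_c$. Its character $\prod_p(1-q^p)^{-p}$ then identifies it with the universal $W_{1+\infty}$ vertex algebra of [8]. The invariant subspaces are its ideals, and the fields that vanish in any given representation form an ideal.

### 2.2 Separation of the collective field

Let $c=1$ and $\alpha=B_0$. Then $V_1=\mathcal H\otimes\mathcal T$, where $\mathcal H$ is the Fock space of $\alpha$ and $\mathcal T$ is its commutant. By (2.2), the state $1+y\mathcal B_y$ is an eigenvector of $[\alpha_\lambda\,\cdot\,]$ with eigenvalue $2\sinh(\lambda y/2)$. So is the coherent state

$$\mathcal E_y(z)=\;:\!\exp\int_{-y/2}^{y/2}\alpha(z+t)\,dt\!:\,.$$

The eigenvalues of the annihilation operators determine a coherent state up to a factor. Thus there are unique $w_j\in\mathcal T$ such that

$$1+y\mathcal B_y=\mathcal E_y\,(1+y\mathcal W_y),\qquad \mathcal W_y=\sum_{j\ge1}\frac{y^j}{j!}w_j .\tag{2.3}$$

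This is the coupling at all spins. Its first terms are

$$B_1=\tfrac12\alpha^2+w_1,\qquad B_2=\tfrac13\alpha^3+\tfrac1{12}\partial^2\alpha+2\alpha w_1+w_2,$$

with normal ordering understood. Since $B_2=-:\!\partial\psi^\dagger\partial\psi\!:$ up to a total derivative, (1.1) is exact.

To find the brackets, insert (2.3) in (2.2) and project on the vacuum of $\mathcal H$. The projection sends $\mathcal B_y$ to $\mathcal W_y$, and

$$\langle\mathcal E_y(z)\mathcal E_{y'}(0)\rangle=1+\frac{yy'}{z^2-\sigma^2},$$

expanded in powers of $\sigma$. Since $\mathrm{Res}_z\,e^{\lambda z}/(z^2-\sigma^2)=\sinh(\lambda\sigma)/\sigma$, the central terms cancel. What remains is

$$\begin{aligned}[\mathcal W_y{}_\lambda\mathcal W_{y'}]={}&2\sinh\!\big(\lambda\sigma+\tfrac y2\partial\big)\mathcal W_{y+y'}-y\,\frac{\sinh((\lambda+\partial)\sigma)}{\sigma}\mathcal W_y-y'\,\frac{\sinh\lambda\sigma}{\sigma}\mathcal W_{y'}\\&-yy'\,\mathrm{Res}_z\frac{e^{\lambda z}\,\mathcal W_y(z)\mathcal W_{y'}(0)}{z^2-\sigma^2}.\end{aligned}\tag{2.4}$$

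At order $y^iy'^j$, the last term contains only brackets and normal products of $w_{i'},w_{j'}$ with $i'<i$ and $j'<j$. So (2.4) determines every bracket recursively, and each is at most quadratic.

In every term of $[w_i{}_\lambda w_j]$ the spins of the $w$'s add up to at most $i+j$. Reordering of products therefore terminates, and ordered monomials in the $\partial^pw_j$ span the algebra that the $w_j$ generate. By (2.3) this algebra is $\mathcal T$. The monomials form a basis, because they are counted by $\prod_p(1-q^p)^{1-p}$, which is the character of $\mathcal T$.

### 2.3 Comparison with $w_\infty$

The term of $[w_i{}_\lambda w_j]$ containing $w_{i+j-1}$ is exactly (1.2). Give $w_j$ degree $j-1$. By induction, every other term has degree at most $i+j-4$. Hence the fields $\hbar^{j-1}w_j$ obey (1.2) up to $O(\hbar^2)$.

The corrections are present. The lowest orders of (2.4) give

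$$[w_1{}_\lambda w_1]=(2\lambda+\partial)w_1,\qquad[w_1{}_\lambda w_2]=(3\lambda+\partial)w_2 .$$

At order $y^2y'^2$ we find

$$\begin{aligned}\tfrac14[w_2{}_\lambda w_2]={}&(2\lambda+\partial)\Big(\tfrac12w_3+\tfrac18\lambda(\lambda+\partial)w_1\Big)-\tfrac1{24}\big((\lambda+\partial)^3+\lambda^3\big)w_1\\&-:\!\partial w_1\,w_1\!:-\lambda:\!w_1w_1\!:-\tfrac12\lambda^2\partial w_1-\tfrac13\lambda^3w_1 .\end{aligned}$$

Using $:\!\partial w_1\,w_1\!:\,=\frac12\partial\!:\!w_1w_1\!:-\frac1{12}\partial^3w_1$, this becomes

$$[w_2{}_\lambda w_2]=(2\lambda+\partial)\Big(2w_3-2:\!w_1w_1\!:+\tfrac16\partial^2w_1-\tfrac13\lambda(\lambda+\partial)w_1\Big).\tag{2.5}$$

The $\lambda^3$ term cannot be absorbed into $w_3$. A representation obeying (1.2) must therefore have $w_1=0$.

Nor does another linear algebra replace (1.2). Suppose that

$$u_j=w_j+(\text{a normal polynomial of spin }j+1\text{ in lower fields and their derivatives}),$$

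and that the span $\mathfrak g$ of $1$ and the $\partial^pu_j$ is closed under brackets. Then $w_1,w_2\in\mathfrak g$.

Write $[a_\lambda b]=\sum_p\lambda^pa_{(p)}b/p!$, and let $\equiv$ denote equality modulo total derivatives. Equation (2.5), the order $y^2y'^3$ of (2.4), and $w_{2(0)}w_1=2\partial w_2$ give, respectively,

$$w_{2(1)}w_2=4(w_3-:\!w_1w_1\!:),\qquad w_{2(0)}w_3\equiv-6:\!\partial w_1\,w_2\!:,\qquad w_{2(0)}\!:\!w_1w_1\!:\;\equiv-4:\!\partial w_1\,w_2\!:.$$

Therefore

$$w_{2(0)}\big(w_{2(1)}w_2\big)\equiv-8:\!\partial w_1\,w_2\!:.$$

The left side lies in $\mathfrak g$ and has spin 6, so it is a multiple of $u_5$ modulo derivatives. The multiple is zero, since $w_5$ does not occur on the right.

But $:\!\partial w_1\,w_2\!:$ is not a total derivative. The only spin 5 monomial containing both fields is $:\!w_1w_2\!:$, and its derivative also contains the independent monomial $:\!w_1\partial w_2\!:$. This contradiction completes the proof of the following.

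**Theorem 1.** *At $c=1$ the topological fields couple to $\alpha$ through (2.3) and obey (2.4). This algebra contracts to $w_\infty$, but no choice of generators $u_j$ as above makes it linear.*

## 3. Reductions and Their Realizations

### 3.1 The possible constraints

The submodule structure needed here is classical for finite matrices [15,16]. We include the argument because the same operators drive Section 4.

Polynomials in a matrix decompose as $\bigoplus_\kappa\mathcal P_\kappa$ over Young diagrams $\kappa$ (Appendix A). Under the $E_{ij}$ with $\theta_i=\theta_j$, the $\mathcal P_\kappa\subset V_c$ are irreducible and pairwise inequivalent. Every ideal is thus a sum of some of them.

For an auxiliary matrix $T$, define

$$D^\ell_X=\ell\,\mathrm{tr}(TX)-\sum_{i,j}(TXT)_{ij}\frac{\partial}{\partial T_{ij}}.\tag{3.1}$$

Two commutations with (2.1) give

$$E_{-j-1,i}\,e^{\mathrm{tr}\,Tx}=\big(cT_{ji}-(TxT)_{ji}\big)e^{\mathrm{tr}\,Tx}=D^c_X\,e^{\mathrm{tr}\,Tx},$$

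where $X$ is the $(i,j)$ matrix unit. The lowering operators are therefore the transposes of the $D^c_X$.

Let the *content* $\mathrm{ct}(\square)$ of a box be its column number minus its row number. By (A.1) and Lemma A, the raising operators $x_{ij}$ can add any addable box to $\kappa$. The lowering operators can remove a corner box exactly when its content differs from $c$.

A minimal diagram of a nonzero proper ideal thus has only corners of content $c$. It must be a rectangle $\Omega$ with $n+1$ rows and $m+1$ columns, where $m-n=c$. These rectangles are nested, so we obtain:

**Theorem 2.** *The nonzero proper ideals of $V_c$ are*

$$I_{m|n}=\bigoplus_{\kappa\supseteq\Omega}\mathcal P_\kappa,\qquad m,n\in\mathbb Z_{\ge0},\quad m-n=c .$$

We put $V_{m|n}=V_c/I_{m|n}$. The lowest constraint is $\big(\det(x_{ij})_{0\le i,j\le n}\big)^{m+1}$, of spin $(n+1)^2(m+1)$.

At $c=1$, each nonzero representation is faithful on exactly one $V_{k+1|k}$, or on $V_1$ itself. We call $k$ its *sector*, with $k=\infty$ in the last case. For $k=0,1,2,\dots$ the constraints begin at spins $2,12,36,\dots$.

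The obstruction of Section 2.3 occurs at spin 6, so it persists in every sector $k\geq1$. The condition $w_1=0$ forces $k=0$.

### 3.2 The ghost realization

Take $m$ fermion pairs and $n$ bosonic pairs with $\gamma(z)\beta(z')\sim1/(z-z')$. The field

$$B(z,z')=\sum:\!\psi^\dagger(z)\psi(z')\!:+\sum:\!\beta(z)\gamma(z')\!:$$

obeys (2.1) with $c=m-n$. The resulting map from $\mathbb C[x_{ij}]$ to the Fock space is multiplicative, because each $x_{ij}$ contains only creation operators.

On $\mathcal P_\kappa$ this map inserts the canonical invariant of $S_\kappa(E)\otimes S_\kappa(E)^*$. Here $S_\kappa$ is the Schur functor and $E$ is the flavor space, with $n$ even and $m$ odd dimensions. By the hook theorem [17], $S_\kappa(E)\neq0$ exactly when $\kappa_{n+1}\le m$. The kernel is therefore $I_{m|n}$. In particular, sector $k=0$ is ordinary bosonization, in which all $w_j$ vanish.

In sector $k$, label the fermions by $0,\dots,k$ and the ghosts by $1,\dots,k$, and set

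$$Q_B=\sum_{a=1}^k\mathrm{Res}_z\,\psi_a^\dagger\gamma_a .$$

This charge sends $\beta_a\mapsto\psi_a^\dagger$ and $\psi_a\mapsto\gamma_a$. It squares to zero and annihilates $B$.

On the oscillators with $a\ge1$ it is a Koszul differential. Setting those oscillators to zero therefore identifies its cohomology with the Fock space of $\psi_0^\dagger,\psi_0$. This sends $w_j$ to its value in sector $0$, which is zero. Hence every $w_j$ is $Q_B$-exact, which gives a precise meaning to the word "topological".

## 4. The Irreducible Representations

### 4.1 Expectation values

For a polynomial $h$, let $Sh$ be the polynomial with $Sh(s+1)-Sh(s)=h(s)$ and $Sh(0)=0$. A highest weight is a linear functional $\mu$ on $\mathbb C[s]$ with $\mu(1)=c$. The zero mode $\sum_jh(j)E_{jj}$ acts on the highest weight vector by $\mu(Sh)$. For example, evaluation $\delta_v$ at an integer $v$ describes one Fermi sea filled below level $v$.

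Let $L(\mu)$ be the irreducible highest weight module, and put

$$F(u)=\sum_{p\ge0}\mu(s^p)\,u^{-p-1}.$$

We use two standard facts [8,12,18].

- The irreducible positive-energy ($\mathbb Z_{\ge0}$-graded) modules of $V_c$ are the $L(\mu)$.
- An ideal $I$ vanishes on $L(\mu)$ if and only if $\langle v\rangle_\mu=0$ for every $v\in I$. Here $\langle v\rangle_\mu$ is the eigenvalue of the zero mode of $v$ on the highest weight vector.

For a polynomial matrix $G(s)$, define a formal series in $T$ by

$$\tau_G(T)=\exp\,\mu\big(\log\det(1+TG(s))\big).$$

All expectation values are then given by

$$\big\langle e^{\mathrm{tr}\,Tx}\big\rangle_\mu=\tau_{G^0}(T),\qquad G^0_{ij}=S\Big[\tbinom si\tbinom{-s-1}j\Big],\tag{4.1}$$

for $T$ of any finite size.

To prove this, first take $\mu=\delta_v$ with $v\in\mathbb Z_{\ge0}$. A monomial in the $x_{ij}$ becomes a Wick-ordered product of fermions. The ordered two-point function is $\sum_{p=0}^{v-1}z^pz'^{-p-1}$, whose Taylor coefficients at $z=z'=1$ are the $G^0_{ij}(v)$. Wick's theorem gives $\det(1+TG^0(v))$.

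For several flavors the determinants multiply, so (4.1) holds for $\mu=\delta_{v_1}+\dots+\delta_{v_c}$. These weights are Zariski dense in any finite set of moments $\mu(1),\mu(s),\dots$.

Finally, each coefficient of (4.1) is a polynomial in finitely many moments. On the left this holds because the energy-raising modes have no central term: a monomial in $x$ is a normal polynomial in the currents with coefficients independent of $c$. This proves (4.1).

Write $\tau_\kappa$ for the component of a series $\tau$ in $\mathcal P_\kappa$. We have reached the following criterion:

$$L(\mu)\text{ is a }V_{m|n}\text{-module}\iff(\tau_{G^0})_\kappa=0\ \text{ for all }\kappa\supseteq\Omega.\tag{4.2}$$

We will also need the effect of adding a constant matrix $X$ to $G$. By (A.2),

$$\tau_{G+X}=\exp\big(D_X^{\mu(1)}\big)\,\tau_G .\tag{4.3}$$

### 4.2 The weights (1.3) occur

Suppose first that $Q$ has simple roots. Then $\mu$ is a sum of $m$ terms of the form $\delta_v$ and $n$ terms of the form $-\delta_v+t(\delta_v-\delta_{v+1})$. Terms of the second kind are the weights found by Adamović [11]. The series $\tau_{G^0}$ is the product of the corresponding factors.

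A factor of the first kind is a determinant, so it contains only one-column diagrams.

For the second kind, $G^0(v+1)-G^0(v)=fg^t$ has rank one. By (4.3) the factor is

$$\exp\big(D^{-1}_{G^0(v)}\big)\,(1+g^tTf)^{-t}.$$

The last series contains only one-row diagrams. The operator preserves this property, because by (A.1) it cannot create the box $(2,1)$, whose content is $-1$.

By Pieri's rules, the product of all the factors contains only diagrams with $\kappa_{n+1}\le m$. So (4.2) holds. The moments of $\mu$ are polynomial in the coefficients of $P,Q,R$, and the conclusion extends to repeated roots by continuity.

### 4.3 Reduction to a chain of sites

For the converse, assume (4.2). Call a polynomial matrix $G$ *admissible* if $G(s+1)-G(s)=f(s)g(s)^t$ for some polynomial vectors $f,g$. Then

$$(\tau_G)_\Omega=0\quad\text{for every admissible }G.\tag{4.4}$$

Indeed, both families of binomials in (4.1) are bases of $\mathbb C[s]$. Hence $G=AG^0A'+X$ for constant matrices $A,A',X$. The substitution $T\mapsto A'TA$ preserves each $\mathcal P_\kappa$. Adding $X$ leaves the $\Omega$ component unchanged, by (4.3) and (A.1), since the only corner of $\Omega$ has content $c$.

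Appendix B deduces from (4.4) that $\mu$ vanishes on a nonzero ideal of $\mathbb C[s]$. It is therefore a finite combination of values and derivatives at points. If $\mu=0$, take $P=Q$ and $R=0$.

Otherwise, in each class modulo $\mathbb Z$ that meets the support of $\mu$, choose a finite string $z,z-1,z-2,\dots$. Let it cover the support in that class, with $n+1$ extra points at each end. List the strings consecutively as $z_1,\dots,z_N$. Then

$$\mu(h)=\sum_j\mu_j\big(h(z_j+\epsilon)\big),$$

where the $\mu_j$ are functionals on $\mathbb C[\epsilon]/(\epsilon^M)$ for some $M$. Put $\ell_j=\mu_1+\dots+\mu_j$.

Choose arbitrary polynomial vectors $f_j(\epsilon),g_j(\epsilon)$, and let $G_j=\sum_{i\ge j}f_ig_i^t$. Appendix C provides an admissible $G$ with $G(z_j+\epsilon)=G_j(\epsilon)$ modulo $\epsilon^M$. Summation by parts gives

$$\tau_G=\exp\sum_{j=1}^N\ell_j\Big(\log\big[1+g_j^t(1+TG_{j+1})^{-1}Tf_j\big]\Big).\tag{4.5}$$

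There are two kinds of sites.

- Site $j$ is *regular* if $\ell_j$ is a multiple of the evaluation $\mathrm{ev}$ at $\epsilon=0$. We identify $\ell_j$ with that number and put $r_j=1$.
- Otherwise it is *irregular*, and $r_j\ge2$ is the least integer such that $\ell_j$ vanishes on $\epsilon^{r_j}\mathbb C[\epsilon]$.

Give each site its own block of $r_j$ coordinates, with projector $X_j$. At a regular site, let $f_j=g_j$ be the unit vector of its block. At an irregular site, with $r=r_j$ and $\xi=\epsilon/\eta$, take

$$f_j=\frac{\eta^{r-1}}{\ell_j(\epsilon^{r-1})}\,(1,\xi,\dots,\xi^{r-1})^t,\qquad g_j=(\xi^{r-1},\dots,\xi,1)^t$$

in its block.

Now let $\eta\to0$, order by order in $T$. As a polynomial in $\xi$, the matrix $G_{j+1}$ tends to the sum $\bar G_{j+1}$ of the $X_i$ over regular sites $i>j$. At an irregular site,

$$\frac{\eta^{r-1}\ell_j(\xi^p)}{\ell_j(\epsilon^{r-1})}\longrightarrow\delta_{p,r-1}.$$

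Put $T_j=(1+T\bar G_{j+1})^{-1}T$. The $j$th term in the exponent of (4.5) tends to $\ell_j\log(1+\mathrm{tr}\,T_jX_j)$ at a regular site, and to $\mathrm{tr}\,T_jX_j$ at an irregular one.

By (A.2), the limit of (4.5) is $\tau^{(N)}$, where $\tau^{(0)}=1$ and

$$\tau^{(j)}=\begin{cases}\exp\big(D^{\ell_j}_{X_j}\big)\,\tau^{(j-1)},&j\text{ regular},\\[2pt] e^{\mathrm{tr}\,TX_j}\,\tau^{(j-1)},&j\text{ irregular}.\end{cases}$$

Equation (4.4) passes to the limit, so $\tau^{(N)}_\Omega=0$.

Call a skew diagram $\nu/\kappa$ *allowed at $j$* if it has at most $r_j$ boxes in each column and, when $j$ is regular, no box of content $\ell_j$. The series $\tau^{(j-1)}$ involves only the coordinates of the first $j-1$ sites. Hence (A.1) and Lemma A give

$$\tau^{(j-1)}_\kappa\ne0\ \text{ and }\ \nu/\kappa\text{ allowed at }j\quad\Longrightarrow\quad\tau^{(j)}_\nu\ne0.\tag{4.6}$$

### 4.4 Recovering the polynomials

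Start with $\kappa^0=\varnothing$. Let $\kappa^j$ be the union of all $\nu\subseteq\Omega$ for which $\nu/\kappa^{j-1}$ is allowed at $j$. This union is itself allowed. By (4.6), $\tau^{(N)}_{\kappa^N}\ne0$, so $\kappa^N\neq\Omega$. Thus the corner $\square_N=(n+1,m+1)$ is missing from $\kappa^N$.

We trace this missing box backwards. Suppose that $\square_j=(a,b)\in\Omega\setminus\kappa^j$. The smallest diagram containing $\kappa^{j-1}$ and $\square_j$ is then not an allowed extension. There are two cases.

1. *Some column gains more than $r_j$ boxes.* Column $b$ gains the most, so $(a-r_j,b)$ is a box of $\Omega$ outside $\kappa^{j-1}$. Call it $\square_{j-1}$ and put $n_j=r_j$.
2. *No column does.* Then $j$ is regular, all new boxes lie in row $a$, and one of them has content $\ell_j$. Call it $\square_{j-1}$ and put $n_j=0$.

In passing from $\square_{j-1}$ to $\square_j$, the row number increases by $n_j$ and the column number by some $m_j\ge0$. The path stays in $\Omega$, so

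$$\sum_jn_j\le n .$$

Set $\rho_j=\ell_j-\mathrm{ct}(\square_{j-1})\,\mathrm{ev}$. In both cases $\rho_j$ vanishes on $\epsilon^{n_j}\mathbb C[\epsilon]$. In particular $\rho_j=0$ when $n_j=0$. Subtracting consecutive $\ell_j$ gives

$$\mu_{j+1}=(m_j-n_j)\,\mathrm{ev}+\rho_{j+1}-\rho_j.\tag{4.7}$$

At most $n$ of the $n_j$ are nonzero. Each string therefore has an index $j'$ among its first $n+1$ points and an index $j''$ among its last $n+1$ points with $\rho_{j'}=\rho_{j''}=0$.

Let $J$ be the union, over all strings, of the ranges $j'\le j<j''$. The points $z_{j+1}$ with $j\in J$ cover the support of $\mu$, and $z_j=z_{j+1}+1$ for $j\in J$. Define

$$P=\prod_{j\in J}(u-z_{j+1})^{m_j},\qquad Q=\prod_{j\in J}(u-z_{j+1})^{n_j},\qquad\frac RQ=-\sum_{j\in J}\rho_j\Big(\frac1{u-z_{j+1}-\epsilon}\Big).$$

The $j$th term of the last sum has a pole of order at most $n_j$. Hence $R$ is a polynomial with $\deg R<\deg Q$.

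Apply (4.7) to $1/(u-z_{j+1}-\epsilon)$ and sum over $J$. Shifting the index in the $\rho_{j+1}$ term, whose boundary contributions vanish, gives exactly (1.3).

We have $\deg Q\le n$, and the coefficient of $1/u$ gives $\deg P-\deg Q=c$. Multiplying $P,Q,R$ by $u^{\,n-\deg Q}$ brings the degrees to $m,n$ without changing $F$. This proves our main result.

**Theorem 3.** *For all $m,n\ge0$, the irreducible positive-energy modules of $V_{m|n}$ are exactly the $L(\mu)$ whose series $F$ has the form (1.3), with $P,Q$ monic of degrees $m,n$ and $\deg R<n$.*

Kac and Radul proved that $L(\mu)$ has finite-dimensional energy levels exactly when $\mu(e^{ts})$ is an exponential polynomial in $t$ [4, Theorem 4.2]. This is equivalent to rationality of $F$. So a single nontrivial local constraint on an irreducible positive-energy module makes all its levels finite-dimensional.

## 5. Consequences for the Collective Theory

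At $c=1$, the sector of $L(\mu)$ is the least degree of $Q$ in an expression (1.3), and is infinite if no such expression exists.

For generic $P,Q,R$, the poles of $F$ fix $P$ and $Q$ up to finitely many choices, and then $F$ fixes $R$. The modules of $V_{k+1|k}$ thus form a family of dimension $3k+1$. In particular every finite sector contains irreducible modules. One parameter is the charge $\mu(s)$ of the boson, and the other $3k$ belong to the topological fields. Their energy is

$$\langle w_1\rangle_\mu=\tfrac12\big(\mu(s^2)-\mu(s)^2\big).$$

Take $R=0$, and let the roots $a_i$ of $P$ and $b_i$ of $Q$ interlace as $a_0<b_1<a_1<\dots<b_k<a_k$. The charges are then those of a sea filled below $a_0$, together with $k$ detached bands $[b_i,a_i)$. These are highest weight counterparts of the folds of [2]. Theorem 3 shows that the quantum algebra admits exactly $k$ further parameters, the coefficients of $R$.

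The truncations proposed in [1] are not available. Suppose that in a sector $k\ge1$ some $w_j$ vanishes, or equals a normal polynomial in lower fields and their derivatives. Ideals are graded, so we may take the relation to have spin $j+1$. By Theorem 2 it also holds in $V_{2|1}$.

The relation expresses $B_j$ through lower currents. Since commutators lower the total spin, its expectation value expresses $\mu(s^{j+1})$ as a fixed polynomial in $\mu(s),\dots,\mu(s^j)$.

Apply this to $\mu=\delta_0+\delta_{v+t}-\delta_v$, which Theorem 3 allows, and differentiate at $t=0$. The result equates $(j+1)v^j$ with a polynomial in $v$ of lower degree, which is impossible. Thus either all the topological fields vanish, or one is needed at every spin.

Among the modules of Theorem 3 at $c=1$, only those with $\mu=\delta_v$ and $v$ real are unitary [4, Theorem 5.2]. The indefinite metric of the ghost realization is therefore unavoidable. Our results concern the chiral operator algebra. We have not treated the turning-point boundary conditions or the scattering questions raised in [1].

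## Appendix A

We collect the facts about matrix polynomials used above. For Schur–Weyl duality and the branching and Pieri rules, see [19].

The space $\mathcal P_\kappa$ is spanned by the matrix coefficients of the polynomial representation $U_\kappa$ of the general linear group. These spaces are irreducible under left and right multiplication, and are compatible with enlarging the matrix. They are orthogonal for the positive product $(p,q)=\bar p(\partial)q|_{T=0}$. Multiplication by a linear form maps $\mathcal P_\kappa$ into $\bigoplus\mathcal P_{\kappa+\square}$.

The operator $K=\frac12\sum T_{ij}T_{kl}\,\partial_{il}\partial_{kj}$ acts on a tensor power of $T$ as the sum of all transpositions. Its eigenvalue on $\mathcal P_\kappa$ is therefore $\sum_{\square\in\kappa}\mathrm{ct}(\square)$. Direct differentiation gives

$$D_X^\ell=\ell\,\mathrm{tr}(TX)-[K,\mathrm{tr}(TX)].$$

So $D_X^\ell$ acts as multiplication by $\mathrm{tr}(TX)$, with a factor $\ell-\mathrm{ct}(\square)$ for the added box. Iterating,

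$$\big(e^{D^\ell_X}\phi\big)_\nu=\sum_{\kappa\subseteq\nu}\ \prod_{\square\in\nu/\kappa}\big(\ell-\mathrm{ct}(\square)\big)\ \big(e^{\mathrm{tr}\,TX}\phi_\kappa\big)_\nu.\tag{A.1}$$

Content products of this kind also appear in the tableau formula for shifted Schur functions [20].

Integrating the first-order operator (3.1) gives

$$\big(e^{D_X^\ell}\phi\big)(T)=\det(1+TX)^\ell\;\phi\big((1+TX)^{-1}T\big).\tag{A.2}$$

Indeed, with $X$ replaced by $tX$, the right side is a one-parameter group with generator (3.1).

**Lemma A.** *Let $T'$ and $T''$ be complementary diagonal blocks of $T$, with $T''$ of size $r$. Let $\phi$ be a series in $T'$ with $\phi_\kappa\ne0$. If $\nu/\kappa$ has at most $r$ boxes in each column, then $(e^{\mathrm{tr}\,T''}\phi)_\nu\neq0$.*

*Proof.* The skew Schur polynomial $s_{\nu/\kappa}$ in $r$ variables is nonzero. Hence $U_\nu$, restricted to block-diagonal matrices, contains some $U_\kappa\otimes U_\zeta$. There is therefore a $p\in\mathcal P_\nu$ whose restriction to such matrices is $\phi_\kappa(T')\,\mathrm{tr}\,U_\zeta(T'')$. Only this restriction enters the pairing with $e^{\mathrm{tr}\,T''}\phi$, and

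$$\big(p,e^{\mathrm{tr}\,T''}\phi\big)=(\phi_\kappa,\phi_\kappa)\dim U_\zeta\neq0.\qquad\blacksquare$$

At a regular site in (4.6), the lemma is applied after rescaling each $\phi_\kappa$ by its coefficient in (A.1).

## Appendix B

We show that (4.4) forces $\mu$ to vanish on a nonzero ideal of $\mathbb C[s]$.

Let $d=(m+1)(n+1)$, and let $\chi$ be the character of the symmetric group $\mathfrak S_d$ labelled by $\Omega$. For $\omega\in\mathfrak S_d$, define a functional on $\mathbb C[s_1,\dots,s_d]$ by

$$\mu_\omega\Big(\prod_ih_i(s_i)\Big)=\prod_{\text{cycles }C\text{ of }\omega}\mu\Big(\prod_{i\in C}h_i\Big).$$

The immanant $\sum_\pi\chi(\pi)\prod_ix_{i,\pi(i)}$ belongs to $\mathcal P_\Omega$. Pair it with $\tau_G$ for $G_{ij}=S(f_ig_j)$, expanding the logarithm of the determinant in traces. Then (4.4) gives

$$\sum_{\pi,\omega}\chi(\pi)\,\mathrm{sgn}(\omega)\;\mu_\omega\Big(S^{\otimes d}\prod_if_i(s_i)\,g_{\pi\omega(i)}(s_i)\Big)=0 .$$

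By linearity, we may replace $\prod_if_i(s_i)g_i(t_i)$ by any polynomial $\Phi(s,t)$, evaluated at $t_{\pi\omega(i)}=s_i$. Choose

$$\Phi=h(s_1,\dots,s_d)\prod_{i\ne j}(s_i-t_j).$$

Only the terms with $\pi\omega=1$ survive. With $\Delta=\prod_{i\neq j}(s_i-s_j)$, we obtain

$$\sum_\omega\chi(\omega)\,\mathrm{sgn}(\omega)\,\mu_\omega\big(S^{\otimes d}(\Delta h)\big)=0\quad\text{for all }h.\tag{B.1}$$

Let $Z$ be any polynomial multiple of

$$Z_0=\prod_is_i\prod_{i\ne j}(s_i-s_j-1)(s_i-s_j)(s_i-s_j+1).$$

Every shift of $Z$ by a vector in $\{0,1\}^d$ is divisible by $\Delta$. Its difference in all $d$ variables therefore has the form $\Delta h$. Since $Z$ vanishes when any $s_i=0$, we have $Z=S^{\otimes d}(\Delta h)$.

Also, $Z$ vanishes on every diagonal, so $\mu_\omega(Z)=0$ for $\omega\ne1$. Equation (B.1) reduces to $\mu^{\otimes d}(Z)=0$.

Thus $Z_0\neq0$ lies in the radical of the $d$th tensor power of the bilinear form $\mu(hh')$. Tensor powers of a nondegenerate form are nondegenerate, so this form has a nonzero radical. That radical is the required ideal.

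## Appendix C

We construct the admissible matrix used in (4.5). A *jet* will mean an expansion modulo $\epsilon^M$.

Whenever $z_j$ and $z_{j+1}$ belong to the same string, prescribe the jets

$$f(z_{j+1}+\epsilon)=f_j(\epsilon),\qquad g(z_{j+1}+\epsilon)=g_j(\epsilon).$$

Polynomial interpolation gives a solution $f^0,g^0$. We remain free to take $f=f^0+\Pi\varphi$ and $g=g^0+\Pi\varphi'$, where $\Pi=\prod_j(s-z_j)^M$.

Any $G=S(fg^t)+X$ now has the required differences along each string. It remains to fix its jet at one base point per string. The constant $X$ fixes its value at one of these points.

The other conditions prescribe the numbers $L(f_ag_b)$, where $f_a,g_b$ now denote components of $f,g$. Here $L$ ranges over the finite-dimensional space $\Lambda$ of functionals $\omega\circ S$, where $\omega$ depends only on the jets at the base points and $\omega(1)=0$.

No nonzero $L\in\Lambda$ vanishes on a nonzero ideal. Otherwise $L$ would have finite support, and

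$$\omega(h)=L\big(h(s+1)-h(s)\big)$$

would have at least two support points in some class modulo $\mathbb Z$. But there is only one base point per class.

Regard $\mathbb C[s]^*$ as a $\mathbb C[s]$-module. We have just shown that $\Lambda$ injects into $\mathbb C[s]\Lambda$ modulo torsion, which is a free module of finite rank. In a basis of that module, the coordinates of elements of $\Lambda$ have degrees bounded by some $M'$.

Choose $\varphi'$ so that the $g_b$ are nonzero and their degrees differ pairwise by more than $M'$. Comparing degrees shows that $\sum_b\Pi g_bL_b=0$, with $L_b\in\Lambda$, forces every $L_b=0$.

Consequently the functionals $h\mapsto L(\Pi g_bh)$, for all $b$ and all $L$ in a basis of $\Lambda$, are linearly independent. The remaining linear equations for each component of $\varphi$ can therefore be solved.
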